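# Edge Contact Forces and the Balance of a Thin Wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dell'Isola and Seppecher proved that contact actions with quasi-balanced power, made of surface forces, double forces and edge forces, are represented by a stress tensor and a hyperstress tensor. We give a short proof of this theorem which uses one family of test domains, a thin wedge cut along an edge. The orientation of the base of the wedge is left free. Varying it gives the existence of both tensors, the dependence on the shape of the contact surface and the formula for edge forces. The regularity assumptions are weaker than the original ones, and the edge formula is obtained without differentiability, for salient and re-entrant edges alike.

**Sommario.** Si dà una breve dimostrazione del teorema di dell'Isola e Seppecher sulla rappresentazione delle azioni di contatto a potenza quasi-bilanciata. Tutte le formule seguono dal bilancio di un cuneo sottile, facendo variare la giacitura della sua base.

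## 1. Introduction

The classical theory of stress rests on two limit arguments. Noll's [2] shows that the traction depends on the contact surface only through its normal, and Cauchy's shows that this dependence is linear. Both exclude forces concentrated on edges (see [9] for a recent discussion). Such forces occur in Germain's second gradient continua [5], and they were studied axiomatically by Noll and Virga [4].

Dell'Isola and Seppecher [1] considered a surface force $F$, a double force $G$ and an edge force $\mathcal F$ whose total power on a domain is bounded by a multiple of its volume. Their main result (Theorems 6 to 9 of [1]) is that there are tensor fields $T$ and $C$, of orders two and three, such that

$$G=(Cn)n,\qquad \mathcal F=(Cn_1)\nu_1+(Cn_2)\nu_2,\qquad F=Tn-\nabla^s\!\cdot\big((Cn)\Pi\big).$$

Their proof chains six limit arguments. A flat box, a box with a curved lid and a tetrahedron give the formula for $G$. The contribution of $C$ is then subtracted, and the remainder is treated with a wedge, boxes again, and a second tetrahedron. A theory of 'prescribed shapes' supplies uniform bounds along the way.

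The tetrahedron method was later extended to higher gradients in [6]. Other derivations start from different postulates. Degiovanni, Marzocchi and Musesti [7] axiomatize second-order powers in a measure-theoretic setting. Podio-Guidugli and Vianello [8] take the hyperstress as a primitive of a principle of virtual powers. Fosdick [10] works from the balances of momenta.

Here we stay in the setting of [1] and show that the wedge alone is enough. Its balance relates the force on an edge to the double forces on the two adjacent faces and on a third plane, the base. The edge force does not depend on the choice of the base. This forces $G$ to be quadratic in the normal, and the same relation then gives $\mathcal F$. The balance of forces on the same wedge gives $F$.

Several ingredients are borrowed:

(i) A thin wedge, tested with an affine field vanishing on its base, is used in Theorem 2 of [1], with $G=0$ and a fixed base, to show that $\mathcal F=0$. The auxiliary density $H$ of Section 4.3 also comes from [1].

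(ii) Extending the traction homogeneously and balancing a triangular prism is Noll's way of proving Cauchy's theorem for plane cuts (see [3], Chapter III).

(iii) Subtracting the balances of two domains, so that their common boundary cancels, is a device of [2].

What we add is the wedge identity (6), with curved faces and a free base, and the observation that it makes the other constructions unnecessary. No result of the papers just cited is used in the proofs.

## 2. Hypotheses and Notations

DEFINITION 1. *Admissible domains: As in [1], these are the compact regular regions $V\subset\mathbb R^3$ whose boundary $S$ consists of finitely many $C^\infty$ faces, bounded by finitely many $C^\infty$ edges. The interior points of the faces form $S^r$, and those of the edges form $L^r$. At each point of $L^r$ the surface is tangent to a dihedron whose angle is not $0$, $\pi$ or $2\pi$.*

On $S^r$ we write $n$ for the outer unit normal, $\Pi=\mathrm{Id}-n\otimes n$, and $\nabla^s\cdot$ for the surface divergence. At a point of $L^r$, $\tau$ is a unit tangent to the edge and $n_1,n_2$ are the outer normals of the two faces. The unit vector $\nu_i$ is tangent to the $i$-th face, orthogonal to $\tau$, and points out of that face. For a three-tensor, $((Cv)w)_i=\sum_{j,k}C_{ijk}w_jv_k$.

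DEFINITION 2. *Shapes: The shape $[S,x]$ is the germ at $x$ of the oriented surface $S$, up to translation. It is called regular if $x\in S^r$. The shape of a plane with normal $n$ is written $n$. The shape at $x$ obtained by intersecting $V$ with the half-space $\{y: v\cdot(y-x)\le0\}$ is written $\mathrm{Cut}([S,x],v)$.*

Let $x_0\in L^r$. Extend the two faces across the edge to smooth surfaces $\Sigma_i=\{\varphi_i=0\}$ with $\nabla\varphi_i(x_0)=n_i$. Near $x_0$, either

$$V=\{\varphi_1\le0\}\cap\{\varphi_2\le0\}\qquad\text{or}\qquad V=\{\varphi_1\le0\}\cup\{\varphi_2\le0\}. \tag{1}$$

The edge is *salient* in the first case and *re-entrant* in the second. We call $f_i=[\Sigma_i,x_0]$ its *face shapes*.

The part of $\{\varphi_i\le0\}$ in a small ball about $x_0$ is admissible, so the assumptions below apply to $\Sigma_i$ near $x_0$. In the same way, the first formula in (1) shows that any two regular shapes with non-parallel normals are the face shapes of a salient edge through any given point.

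DEFINITION 3. *Contact power: The vector densities $F$, $G$ and $\mathcal F$ are functions of the position and of the shape. For a smooth scalar function $u$ we set*

$$P_u(V)=\int_{S^r}\Big(uF+\frac{\partial u}{\partial n}G\Big)\,ds+\int_{L^r}u\,\mathcal F\,dl, \tag{2}$$

*each density being evaluated at $(x,[S,x])$. For a constant vector $U_0$, the power expended on the velocity field $uU_0$ is $P_u(V)\cdot U_0$.*

*Quasi-balance.* For every smooth $u$ there is a constant $K_u$ such that, for all admissible $V$,

$$\|P_u(V)\|\le K_u|V|. \tag{3}$$

This is hypothesis (11) of [1], read component by component.

*Regularity assumptions.* We call $H(x,f)$ a *regular density* if $x\mapsto H(x,[S,x])$ is continuous on $S^r$ for every admissible domain, and $H(\cdot,n)$ is continuous for every plane shape $n$. We assume:

(R1) $F$ and $G$ are regular densities;

(R2) $x\mapsto\mathcal F(x,[S,x])$ is continuous on $L^r$;

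(R3) if a unit vector $v$ is nowhere normal to a face $\Sigma$, then $x\mapsto\mathcal F(x,\mathrm{Cut}([\Sigma,x],v))$ is locally bounded in the interior of $\Sigma$.

*Remark.* These conditions are contained in assumptions (i)–(iii) of [1], Section 2. The equicontinuity assumed there is not needed. We assume no continuity with respect to the normal, and no bound uniform over all shapes.

## 3. Quasi-Balance of a Thin Wedge

### 3.1. THE WEDGE

Fix an admissible domain $V$ and a point $x_0\in L^r$, which we take as the origin. In this section and the next, the sign $\pm$ is $+$ for a salient edge and $-$ for a re-entrant one.

Let $m\perp\tau$ be any unit vector with $m\cdot\nu_1>0$ and $m\cdot\nu_2>0$; the direction of $\nu_1+\nu_2$ is one choice. Put $a_i=1/(m\cdot\nu_i)$. The triangle

$$\Delta=\{y\perp\tau:\ \pm n_1\cdot y\le0,\ \ \pm n_2\cdot y\le0,\ \ m\cdot y\ge-1\}$$

has vertices $0$, $-a_1\nu_1$ and $-a_2\nu_2$. Its sides have outer normals $\pm n_1,\pm n_2,-m$ and lengths $a_1,a_2$ and, say, $b$. The normals weighted by the lengths add up to zero, so

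$$a_1n_1+a_2n_2=\pm b\,m. \tag{4}$$

In the plane $\tau^\perp$, choose a rectangle $Q\supset\Delta$ with one side on the line $m\cdot y=-1$ and the other three disjoint from $\Delta$. Let $I=[-\frac12,\frac12]\tau$. Let $A_\varepsilon$ be the linear map which multiplies by $\varepsilon^2$ along $\tau$ and by $\varepsilon^3$ on $\tau^\perp$. We define a box and a wedge by

$$B_\varepsilon=A_\varepsilon(Q+I),\qquad W_\varepsilon=B_\varepsilon\cap\{\pm\varphi_1\le0\}\cap\{\pm\varphi_2\le0\}.$$

Since $n_i\perp\tau$ and $\|A_\varepsilon\|=\varepsilon^2$, Taylor's formula gives

$$\varepsilon^{-3}\varphi_i(A_\varepsilon y)=n_i\cdot y+O(\varepsilon)\qquad\text{in } C^1(Q+I).$$

Thus $A_\varepsilon^{-1}W_\varepsilon$ is defined by $C^1$-small perturbations of the inequalities defining the prism $\Delta+I$. At each edge and vertex of this prism the adjacent faces have independent normals. By the implicit function theorem, for small $\varepsilon$ the set $A_\varepsilon^{-1}W_\varepsilon$ is a curved triangular prism, whose faces and edges converge in $C^1$ to those of $\Delta+I$.

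Scaling back, we find that $\partial W_\varepsilon$ consists of the four edges of the base and of the following parts.

| Part | Position | Length or area |
|---|---|---|
| ridge | on the given edge of $V$ | $\varepsilon^2(1+o(1))$ |
| flank $i$ ($i=1,2$) | on $\Sigma_i$ | $\varepsilon^5(a_i+o(1))$ |
| base | in the plane $m\cdot x=-\varepsilon^3$ | $\varepsilon^5(b+o(1))$ |
| two ends | in planes orthogonal to $\tau$ | $O(\varepsilon^6)$ |
| four short edges | where a flank meets an end | $O(\varepsilon^3)$ |

Moreover,

$$|B_\varepsilon|=O(\varepsilon^8),\qquad m\cdot x=O(\varepsilon^3)\ \text{ on } B_\varepsilon,\qquad m\cdot x=o(\varepsilon^3)\ \text{ on the ridge}. \tag{5}$$

### 3.2. THE WEDGE IDENTITIES

PROPOSITION 1. (a) *Let $d=[S,x_0]$ be the shape of the edge and $f_1,f_2$ its face shapes. For every $m$ as above,*

$$\mathcal F(x_0,d)+\sum_{i=1}^2a_i\,(m\cdot n_i)\,G(x_0,f_i)=\pm b\,G(x_0,-m). \tag{6}$$

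(b) *Let $H$ be a regular density such that $\|\int_{S^r}H\,ds\|\le K|V|$ for all admissible domains. If the edge is salient, then*

$$a_1H(x_0,f_1)+a_2H(x_0,f_2)=-b\,H(x_0,-m). \tag{7}$$

*Proof.* As $\varepsilon\to0$, any regular density tends uniformly to its value at $(x_0,f_i)$ on flank $i$, and to its value at $(x_0,-m)$ on the base. It stays bounded on the ends. To obtain (b), apply its hypothesis to $W_\varepsilon$, divide by $\varepsilon^5$ and use the table.

For (a), take $u=\varepsilon^3+m\cdot x$. Since $P_u=\varepsilon^3P_1+P_{m\cdot x}$, inequality (3) holds with a constant independent of $\varepsilon\le1$. Hence $P_u=O(\varepsilon^8)$ on every admissible domain contained in $B_\varepsilon$.

Suppose first that the edge is salient, so that $W_\varepsilon=V\cap B_\varepsilon$. By (5) and the table, the terms of $\varepsilon^{-5}P_u(W_\varepsilon)$ behave as follows.

- On the ridge $u=\varepsilon^3(1+o(1))$. By (R2), its contribution tends to $\mathcal F(x_0,d)$.
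- On the edges of the base $u=0$, so they contribute nothing.
- The short edges are cuts of $\Sigma_i$ by $\tau$ or $-\tau$. By (R3), they contribute $O(\varepsilon)$.
- The term in $F$ is $O(\varepsilon^3)$.
- Since $\partial u/\partial n=m\cdot n$, the term in $G$ vanishes on the ends. It tends to $a_i(m\cdot n_i)G(x_0,f_i)$ on flank $i$, and to $-b\,G(x_0,-m)$ on the base.

The limits add up to zero, which is (6).

If the edge is re-entrant, $V\cap B_\varepsilon$ is the box with the notch $W_\varepsilon$ cut out, and we consider instead

$$P_u(V\cap B_\varepsilon)-P_u(B_\varepsilon)=O(\varepsilon^8).$$

Outside the closed set $W_\varepsilon$ the two domains have the same boundary points and the same shapes, so the integrals there cancel. The first domain leaves the ridge, the flanks (with normals tending to $n_i$) and the short edges. The second leaves the base and the ends, with a minus sign. The edges of the base again contribute nothing. The list above therefore applies with the sign of the base term reversed, and (6) follows. □

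*Right-angled edges.* Let the edge be salient with $n_1\perp n_2$, so that $\nu_1=n_2$ and $\nu_2=n_1$. We may take any unit vector $m=\alpha n_1+\beta n_2$ with $\alpha,\beta>0$. Then $a_1=1/\beta$, $a_2=1/\alpha$ and $b=1/(\alpha\beta)$. Multiplied by $\alpha\beta$, the two identities read

$$G(x_0,-m)=\alpha^2\,G(x_0,f_1)+\alpha\beta\,\mathcal F(x_0,d)+\beta^2\,G(x_0,f_2), \tag{8}$$

$$-H(x_0,-m)=\alpha\,H(x_0,f_1)+\beta\,H(x_0,f_2). \tag{9}$$

### 3.3. FROM QUADRANTS TO THE WHOLE SPACE

The following elementary fact turns (8) and (9) into tensors.

PROPOSITION 2. *Let $k\ge1$, and let $q:\mathbb R^3\to\mathbb R^3$ satisfy $q(0)=0$. Suppose that for every orthonormal pair $n_1,n_2$, the function $q(\alpha n_1+\beta n_2)$ is a homogeneous polynomial of degree $k$ on the quadrant $\alpha,\beta>0$. Then $q$ is a homogeneous polynomial of degree $k$.*

*Proof.* In a plane through the origin, two overlapping open quadrants carry the same polynomial. Turning the quadrant through a full circle shows that $q$ is a single homogeneous polynomial of degree $k$ on that plane. Every straight line lies in such a plane, so $q$ is a polynomial of degree at most $k$ in each coordinate separately. Lagrange interpolation in the three coordinates, one after the other, shows that $q$ is a polynomial. Finally $q(tv)=t^kq(v)$, because this holds in each plane. □

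## 4. Representation Theorems for Contact Forces

### 4.1. DOUBLE FORCES. THE HYPERSTRESS TENSOR

THEOREM 1. *There is a continuous three-tensor field $C$ such that, for every point $x$ and every regular shape $f$ with normal $n$,*

$$G(x,f)=(C(x)n)n. \tag{10}$$

*If $G(\cdot,n)$ is of class $C^1$ for every plane shape $n$, then $C$ can be taken of class $C^1$.*

*Proof.* Fix $x$. Using plane shapes only, define $q(v)=\|v\|^2\,G(x,-v/\|v\|)$ and $q(0)=0$. Let $f_1,f_2$ be any regular shapes with orthogonal normals $n_1,n_2$, and let $d$ be the shape of the salient edge they form at $x$. By (8) and homogeneity,

$$q(\alpha n_1+\beta n_2)=\alpha^2G(x,f_1)+\alpha\beta\,\mathcal F(x,d)+\beta^2G(x,f_2)\qquad(\alpha,\beta>0).$$

By Proposition 2, $q$ is a quadratic form. Thus $q(v)=(C(x)v)v$, where

$$(C(x)v)w=\tfrac12\big(q(v+w)-q(v)-q(w)\big).$$

Taking $\alpha=1$ and $\beta\to0$ gives $G(x,f_1)=q(n_1)$. This is (10), since $f_1$ is arbitrary. The components of $C$ are fixed linear combinations of components of finitely many functions $G(\cdot,n)$, so they have the same regularity. □

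### 4.2. EDGE FORCES

THEOREM 2. *Let $C$ be any field satisfying (10). For every admissible domain and every $x\in L^r$,*

$$\mathcal F(x,[S,x])=(C(x)n_1)\nu_1+(C(x)n_2)\nu_2. \tag{11}$$

*Proof.* Choose $m$ as in Section 3.1. Since $\nu_i,n_i$ is an orthonormal basis of $\tau^\perp$, we have $a_im=\nu_i+a_i(m\cdot n_i)n_i$. By (10) and (4),

$$\pm b\,G(x,-m)=\pm b\,(Cm)m=\sum_{i=1}^2a_i(Cn_i)m=\sum_{i=1}^2(Cn_i)\nu_i+\sum_{i=1}^2a_i(m\cdot n_i)\,G(x,f_i).$$

Comparison with (6) gives (11). □

### 4.3. SURFACE FORCES. THE STRESS TENSOR

THEOREM 3. *Assume that $G(\cdot,n)$ is of class $C^1$ for every plane shape $n$, and let $C$ be any $C^1$ field satisfying (10). There is a continuous two-tensor field $T$ such that, for every admissible domain and every $x\in S^r$,*

$$F(x,[S,x])=T(x)n-\nabla^s\!\cdot\big((Cn)\Pi\big)(x). \tag{12}$$

*Proof.* Put $H=F+\nabla^s\cdot((Cn)\Pi)$. This is a function of position and shape, because these determine the surface locally. The added term is continuous along each face, and for a plane shape it is a fixed linear combination of first derivatives of $C$. So $H$ is a regular density.

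The rows of $(Cn)\Pi$ are tangent vector fields. The divergence theorem on each face, together with (11), gives

$$\int_{S^r}H\,ds=\int_{S^r}F\,ds+\int_{L^r}\big((Cn_1)\nu_1+(Cn_2)\nu_2\big)\,dl=P_1(V).$$

By (3), Proposition 1(b) applies to $H$.

Fix $x$, and define $p(v)=-\|v\|\,H(x,-v/\|v\|)$ and $p(0)=0$. For any regular shapes $f_1,f_2$ with orthogonal normals $n_1,n_2$, equation (9) gives

$$p(\alpha n_1+\beta n_2)=\alpha H(x,f_1)+\beta H(x,f_2)\qquad(\alpha,\beta>0).$$

By Proposition 2, $p$ is linear, say $p(v)=T(x)v$. Taking $\alpha=1$ and $\beta\to0$ gives $H(x,f_1)=T(x)n_1$, which is (12). The field $T$ is continuous because each $H(\cdot,n)$ is. □

*Remark 1.* Theorem 1 contains Theorems 5, 6 and 7 of [1]. Theorems 2 and 3 contain its Theorems 8 and 9, which are proved there assuming that $G(\cdot,f)$ and $\mathcal F(\cdot,d)$ are $C^1$ for all regular shapes $f$ and dihedral shapes $d$. When $G=0$ we may take $C=0$, and we recover $\mathcal F=0$ and $F=Tn$, the conclusions of its Theorems 1 to 4.

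*Remark 2.* Theorems 2 and 3 allow any normalization of $C$. The tensor built in Theorem 1 is symmetric in its last two indices. The tensor $C_{ijk}+C_{jik}-C_{kij}$ also satisfies (10) and is symmetric in the first two. The symmetry of $T$, mentioned in a remark of [1], needs a balance of torques beyond (3): any constant $T$, with $C=0$, satisfies all our hypotheses.

## 5. Conclusions

The representation of contact actions reduces to the balance of a wedge with a free base. Read as a function of the base, identity (6) says that the double force is quadratic in the normal. Its limit as the base becomes parallel to a flank says that the double force does not depend on curvature. Solved for $\mathcal F$, it is the edge formula. Identity (7) plays the same part for the ordinary stress. In particular, the action-reaction laws and the theorems of Noll type come out as consequences and need no separate proof.

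Differentiability enters only in Theorem 3, whose statement involves derivatives of $C$. Quasi-balance was used only for affine fields. Hence, as was observed in [1] for the original proof, the results persist when terms involving only second or higher derivatives of the velocity are added to the power. As in [1], forces at vertices and first order distributions on edges are not covered.
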